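\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\title{Symmetry reduction, Painlev\'e analysis and all meromorphic solutions for the (1+3)-Dimensional Kudryashov-Sinelshchikov (KS) equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Abstract}
Pressure waves in a liquid with gas bubbles are modelled by the (1+3)-dimensional Kudryashov-Sinelshchikov equation. This equation is not integrable, and its exact solutions are often sought after one space variable has been removed by hand. This paper determines what is lost in that step. We prove that every solution of the inviscid equation which is meromorphic on $\C^3\times D$, where $D$ is a disc of times, belongs to one of four families. The first is the (1+2)-dimensional reduction. The second and third come from the Korteweg-de Vries equation, with a parameter or on rotating parabolic fronts. The fourth consists of quadratic polynomials in $x$ with at most one pole added. No ansatz or growth condition is assumed. It follows that every real bounded meromorphic solution is constant along a fixed direction of space. For the viscous equation in (1+2) dimensions, every meromorphic solution is quadratic in $x$ or comes from the Korteweg-de Vries-Burgers equation.\\
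\textbf{Keywords:} Kudryashov-Sinelshchikov equation, Kadomtsev-Petviashvili equation, Symmetry reduction, Painlev\'e analysis, Meromorphic solutions.

\section{Introduction}
Much of what is known about nonlinear waves in fluids and plasmas comes from exact solutions. Solitons, breathers, lumps and quasi-periodic waves are built from exponentials, polynomials and theta functions, so they extend to meromorphic functions of complex variables. A list of all meromorphic solutions of an equation therefore shows how far such constructions can go.
\smallskip

Lie symmetry reduction~\cite{olver} and Hirota's method~\cite{hirota} produce solutions of a prescribed form, while the Painlev\'e test~\cite{wtc} describes an arbitrary solution near one pole. For ordinary differential equations (ODEs), Eremenko~\cite{eremenko} combined this local information with Nevanlinna theory to find all meromorphic solutions; see also~\cite{demina}. For integrable partial differential equations (PDEs), the study of solutions through the motion of their poles was developed in~\cite{amm,krichever}. We use both ideas.
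\smallskip

Kudryashov and Sinelshchikov derived equations for waves in a bubbly liquid in one~\cite{ks2010} and three~\cite{ks2012} space dimensions. With general coefficients, the (1+3)-dimensional KS equation is
\begin{equation}\label{ks}
(u_t+\alpha uu_x+\gamma u_{xxx}-\chi u_{xx})_x+du_{yy}+eu_{zz}=0,\qquad \alpha\gamma de\neq0,
\end{equation}
where $\chi$ measures viscosity. For $\chi=0$ it is the three-dimensional Kadomtsev-Petviashvili (KP) equation, which fails the Painlev\'e test and has no general three-soliton solution~\cite{xu,ma}. Nuruzzaman \textit{et al.}~\cite{nuruzzaman} passed to the reduced equation
\begin{equation}\label{ks2}
(u_t+\alpha uu_x+\gamma u_{xxx})_x+du_{yy}+eu_{xx}=0.
\end{equation}
Patil, Halder and Seshadri~\cite{phs} computed the Lie symmetries and several families of conservation laws of Eq.~\eqref{ks2}, and applied the Painlev\'e test to three of its reductions. A constant shift of $u$ turns Eq.~\eqref{ks2} into the usual KP equation. The Lie reductions of that equation were classified by David \textit{et al.}~\cite{dklw}, and recently in complete form by Chapovskyi and Koval~\cite{ck}.
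\smallskip

The solutions in these works are assumed to have a symmetry or a special form. In the present study we assume only that the solution is meromorphic, and we treat the full Eq.~\eqref{ks} with $\chi=0$. The main result, Theorem~\ref{main}, states that the four families of Section~2 contain all such solutions. No priority is claimed for the individual reductions or for the local Painlev\'e test. The new result is that the list is complete.
\smallskip

Section~2 derives the four families. Section~3 carries out the Painlev\'e analysis, first at a single pole and then where poles collide. Section~4 proves a growth estimate and uses it to classify the solutions, with consequences for bounded waves and for the viscous equation. Section~5 concludes.

\section{Lie Symmetries and Symmetry Reduction}
All variables are complex. We take $\alpha u/(6\gamma)$, $\gamma t$, $y\sqrt{\gamma/d}$ and $z\sqrt{\gamma/e}$ as new variables and put $5\nu=-\chi/\gamma$. Then Eq.~\eqref{ks} becomes
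\begin{equation}\label{pde}
(u_t+6uu_x+u_{xxx}+5\nu u_{xx})_x+\Delta u=0.
\end{equation}
Here $Y=(y,z)$, and the gradient $\nabla$, the Laplacian $\Delta$ and the Hessian $H_\phi$ refer to $Y$. The dot product on $\C^2$ is bilinear, $\wedge$ is the determinant, and an overdot is a time derivative. For a function $\phi(Y,t)$ we write
\[
\omega_\phi=\phi_t-\nabla\phi\cdot\nabla\phi,\qquad \mathcal D_\phi=\partial_t-2\nabla\phi\cdot\nabla,
\]
so that
\begin{equation}\label{domega}
\Delta\omega_\phi=\mathcal D_\phi\Delta\phi-2\tr H_\phi^2 .
\end{equation}
The substitution
\begin{equation}\label{sub}
u=V(\xi,Y,t)+\tfrac16\omega_\phi,\qquad \xi=x-\phi(Y,t),
\end{equation}
transforms Eq.~\eqref{pde} into
\begin{equation}\label{shifted}
\mathcal K[V]-2\nabla\phi\cdot\nabla V_\xi-(\Delta\phi)V_\xi+\Delta V+\tfrac16\Delta\omega_\phi=0,
\end{equation}
where $\mathcal K[V]=(V_t+6VV_\xi+V_{\xi\xi\xi}+5\nu V_{\xi\xi})_\xi$. The equation $\mathcal K[V]=0$ is the differentiated Korteweg-de Vries (KdV) equation if $\nu=0$, and the differentiated KdV-Burgers equation otherwise.

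If $\phi$ depends only on $t$, Eq.~\eqref{shifted} is Eq.~\eqref{pde} again. Hence
\begin{equation}\label{gen}
X=m\cdot\nabla+h(t)\,\partial_x+\tfrac16\dot h(t)\,\partial_u
\end{equation}
is a Lie symmetry for every constant vector $m\ne0$ and every function $h$. Up to a scalar factor and a complex orthogonal transformation of $Y$, either $m=(0,1)$ or $m=\frac12(1,i)$. We call the two generators $X_1$ and $X_2$. In the rest of this section $\nu=0$.

\subsection{Symmetry Reduction using $X_1$}
Taking $\phi=h(t)z$ in Eq.~\eqref{shifted}, we find that the invariant solutions are
\begin{equation}\tag{I}\label{I}
u=V(x-hz,\,y,\,t)+\tfrac16(\dot hz-h^2),\qquad \mathcal K[V]+V_{yy}=0 .
\end{equation}
Thus $V$ solves the KP equation. A suitable constant $h$ gives the reduction to Eq.~\eqref{ks2}.

\subsection{Symmetry Reduction using $X_2$}
Write $h=\dot g$ and take $\phi=\dot g\,(y-iz)$. The variable $\zeta=y+iz+4g(t)$ satisfies $\mathcal D_\phi\zeta=0$, and every function of $\zeta$ is harmonic in $Y$. The invariant solutions are therefore
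\begin{equation}\tag{II}\label{II}
u=W\big(x-\dot g\,(y-iz),\,t;\,\zeta\big)+\tfrac16\ddot g\,(y-iz),\qquad \mathcal K[W]=0,
\end{equation}
where $\zeta$ enters the KdV equation only as a parameter.

\subsection{Reduction along Parabolic Fronts}
Let $\kappa(t)$ be a function and let $n(t)$, $k(t)$ be vectors with $n\cdot n=1$. Put
\begin{equation}\label{parab}
\phi=\tfrac12\kappa\,(n\cdot Y)^2+k\cdot Y .
\end{equation}
Then $\Delta\phi=\kappa$ and $\Delta\omega_\phi=\dot\kappa-2\kappa^2$. For $V=U(\xi,t)-\kappa\xi/6$, Eq.~\eqref{shifted} becomes $\mathcal K[U]=\kappa(\xi U_\xi+2U)_\xi$. A time-dependent scaling removes the right side, and we obtain
\begin{equation}\tag{III}\label{III}
u=\lambda^2W(\lambda\xi,\theta)+\tfrac16(\omega_\phi-\kappa\xi),\qquad \dot\lambda=\kappa\lambda,\quad \dot\theta=\lambda^3\ne0,\qquad \mathcal K[W]=0 .
\end{equation}
For constant $n$ this is the known reduction of KP to KdV~\cite{dklw,ck}. The vector $n$ may also rotate. For example, with $p=y\cos t+z\sin t$ and $q=z\cos t-y\sin t$,
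\[
u=2\exp(2t)\operatorname{sech}^2\!\Big(\exp(t)\big(x-\tfrac12p^2\big)-\tfrac43\exp(3t)\Big)+\tfrac16\big(pq-\tfrac12p^2-x\big)
\]
is a solution. It is not invariant under any generator~\eqref{gen}, because its pole surfaces are parabolic cylinders whose axis turns.

This family also corrects a statement in~\cite{phs}, where one reduction is reported to fail the Painlev\'e test. The equation tested, Eq.~(38) of that paper, still contains $x$ and $y$, so it is not an ODE in the similarity variable. The solutions invariant under the generator used there are those of family~\eqref{III} with $n=(1,0)$, $k=0$ and $\kappa=-1/(t+\mathrm{const})$. That reduction is thus equivalent to KdV.

\subsection{Elementary Solutions}
We call a solution \emph{elementary} if it is rational in $x$ and has at most one pole in $x$. For any $\nu$, the polynomial part of a solution rational in $x$ has degree $j\le2$. Indeed, for $j\geq3$ the term $3(u^2)_{xx}$ has degree $2j-2$, while the other terms have degree at most $j$. Substitution, together with the Laurent expansion of Section~3.1, gives two forms. The first is
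\begin{equation}\tag{IVa}\label{IVa}
\begin{gathered}
u=ax^2+bx+c,\\
\Delta a+36a^2=0,\qquad \Delta b+36ab+2a_t=0,\qquad \Delta c+12ac+6b^2+b_t=0 .
\end{gathered}
\end{equation}
The second, with $\xi=x-\psi$, is
\begin{equation}\tag{IVb}\label{IVb}
\begin{gathered}
u=-2\xi^{-2}+\tfrac16(\omega_\psi-\xi\Delta\psi)+a\xi^2,\\
\det H_\psi=0,\qquad \Delta a+36a^2=0,\qquad 12\mathcal D_\psi a-48a\Delta\psi=\Delta^2\psi .
\end{gathered}
\end{equation}
Here $a,b,c,\psi$ are functions of $(Y,t)$. This family is not contained in the other three. For example, $\psi=y+z^2/y$ and $a=-1/(6y^2)$ satisfy~\eqref{IVb}, and the pole surface is the cone $xy=y^2+z^2$.

\section{Painlev\'e Analysis}
From now on, $u$ is a solution of Eq.~\eqref{pde} that is meromorphic on $\C^3\times D$, where $D\subset\C$ is a disc. We call an irreducible component of its polar set \emph{fixed} if it is invariant under translations of $x$, and \emph{movable} otherwise. Let $\Sigma$ be the union of the movable components. The second Cousin problem is solvable on $\C^3\times D$~\cite{hormander}, so $\Sigma$ is the zero set of a holomorphic function $\tau$ without multiple factors. The set
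\[
Z=\{\tau=\tau_x=0\}
\]
contains no component of $\Sigma$, and away from $Z$ the set $\Sigma$ is locally a graph $x=\psi(Y,t)$. At a fixed time, a point on two different irreducible components of the surface $\tau(\cdot,t)=0$ belongs to $Z$.

A \emph{sheet} is a holomorphic function $\psi(Y,t)$ on a ball or polydisc whose graph lies in $\Sigma$. \emph{Generic} means outside a countable union of proper analytic subsets. To prove an identity for a sheet, we may shrink its domain around a generic point.

\subsection{Painlev\'e Analysis at a Single Pole}
First we find the leading order at a generic point of a sheet $\psi$. At a pole of order $j$, the terms $u_{xxxx}$ and $3(u^2)_{xx}$ have poles of orders $j+4$ and $2j+2$, and the other terms are less singular than $u_{xxxx}$. Hence $j=2$. We use Eq.~\eqref{shifted} with $\phi=\psi$ and $V=\sum_{j\ge0}v_j(Y,t)\xi^{j-2}$. The coefficient of $\xi^{j-6}$ gives
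\[
(j-4)(j-5)A_j+(j-5)(\mathcal D_\psi-\Delta\psi)v_{j-3}+\Delta v_{j-4}+\tfrac16\delta_{j6}\,\Delta\omega_\psi=0,
\]
where
\[
A_j=(j-2)(j-3)v_j+5\nu(j-3)v_{j-1}+3\sum_{l=0}^jv_lv_{j-l}.
\]
For $j=0,1,2,3$ we find $v_0=-2$, $v_1=2\nu$, $v_2=\nu^2/6$ and $v_3=(\nu^3-\Delta\psi)/6$.

Next, for $j\geq1$ the coefficient of $v_j$ is $(j+1)(j-4)(j-5)(j-6)$, so the resonances are $-1,4,5,6$. The condition at $j=4$ is $\nu\Delta\psi=0$, and the one at $j=5$ holds identically. By Eq.~\eqref{domega}, the condition at $j=6$ is
\begin{equation}\label{res6}
54\nu v_5+2\nu^2v_4+6v_3^2-v_3\Delta\psi=\tfrac13\tr H_\psi^2 .
\end{equation}
For $\nu=0$ it reads $(\Delta\psi)^2=\tr H_\psi^2$. This proves the following.

\begin{lemma}\label{laurent}
Put $S(\xi)=-2\xi^{-2}+2\nu\xi^{-1}$. Near a generic point of any sheet,
\begin{equation}\label{exp}
u=S(x-\psi)+\tfrac16(\omega_\psi+\nu^2)+\tfrac16(\nu^3-\Delta\psi)(x-\psi)+O\big((x-\psi)^2\big).
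\end{equation}
If $\nu=0$, then $\det H_\psi=0$. If $\nu\ne0$, then $\Delta\psi=0$.
\end{lemma}

For $\nu=0$ the pole surfaces are thus developable. Weiss~\cite{weiss} met a constraint of this kind for the multidimensional sine-Gordon equation. The constraint is empty when $\psi_z=0$, in agreement with the fact that KP passes the test~\cite{wtc}.

\subsection{Painlev\'e Analysis of Colliding Poles}
To approach a moving curve or a moving point of the $Y$-plane, we use coordinates $(s,\eta,t)$ of one of the forms
\[
\text{(A)}\quad Y=\big(s,\ \Gamma(s,t)+\eta\big),\qquad\qquad \text{(B)}\quad Y=Y_0(t)+\eta\,(1,s),
\]
where $\Gamma$ and $Y_0$ are holomorphic and $y,z$ may be interchanged. A \emph{branch} is a convergent series in nonnegative powers of some root $\eta^{1/M}$, with coefficients holomorphic in $(s,t)$, whose graph lies in $\Sigma$. We write $\ord$ for the lowest exponent of $\eta$ in a series. In both charts, each of the original derivatives $\partial_y,\partial_z,\partial_t$ lowers $\ord$ by at most one.

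Divide $\tau$ by the highest possible power of $\eta$, and suppose that $x=a(s,t)$ is then a root of multiplicity $l$ at $\eta=0$. Near a generic $(s,t)$, the discriminant of the corresponding Weierstrass polynomial has no zeros with $\eta\neq0$. By Puiseux's theorem, the nearby roots are $l$ distinct branches, all equal to $a$ at $\eta=0$.

Let $\psi_1$ be a branch whose first derivatives in $y,z,t$ have nonnegative order. Suppose that another branch differs from it by $O(\eta)$. Let $\psi_1,\dots,\psi_l$ be all the branches that agree with $\psi_1$ at $\eta=0$, and let $\mu\ge1$ be the largest of the numbers $\ord(\psi_j-\psi_1)$, $j\ge2$. By Lemma~\ref{laurent},
\[
u=\sum_{j=1}^lS(x-\psi_j)+u^*,
\]
where the polar set of $u^*$ is independent of $x$. Near a generic $(s,t)$, therefore, $u^*$ is a holomorphic function of $(x,s,\eta^{1/M},t)$ divided by a power of $\eta$. We substitute $x=\psi_1+\eta^\mu v$ and expand in $\eta$:
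\[
u=\eta^{-N}P(v,s,t)+\text{higher powers of }\eta,\qquad P\not\equiv0 .
\]
If $\psi_j-\psi_1=c_j\eta^\mu+\cdots$, where $c_1=0$, then $S(x-\psi_j)$ begins with $-2\eta^{-2\mu}(v-c_j)^{-2}$. The remaining branches and $u^*$ contribute only polynomials in $v$. Hence $N\ge2\mu$.

In the variables $(v,s,\eta,t)$, each of $\partial_x,\partial_y,\partial_z,\partial_t$ lowers the order by at most $\mu$. This uses $\mu\ge1$ and the assumption on $\psi_1$. The terms $3(u^2)_{xx}$ and $u_{xxxx}$ begin with
\[
3\eta^{-2N-2\mu}(P^2)_{vv}\qquad\text{and}\qquad \eta^{-N-4\mu}P_{vvvv},
\]
and all other terms of Eq.~\eqref{pde} have order at least $-N-3\mu$.
\smallskip

\noindent\textbf{Case 1: $N>2\mu$.}
Here $P$ is a polynomial in $v$ with $(P^2)_{vv}=0$, so it is independent of $v$. The value of $u-S(x-\psi_1)$ at $v=0$ then has order $-N<0$. By Eq.~\eqref{exp} this value is $(\omega_{\psi_1}+\nu^2)/6$, which has nonnegative order. This is a contradiction.
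\smallskip

\noindent\textbf{Case 2: $N=2\mu$.}
Here $P$ is a polynomial plus $L\ge2$ terms $-2(v-c_j)^{-2}$, and $P_{vv}+3P^2$ is affine in $v$. The polynomial must then be independent of $v$, so $P=P_0-2Lv^{-2}+O(v^{-3})$ at infinity. The coefficient of $v^{-2}$ in $P_{vv}+3P^2$ gives $P_0=0$. The coefficient of $v^{-4}$ then gives $12L(L-1)=0$, again a contradiction.

\begin{lemma}\label{collide}
If the first derivatives of a branch $\psi_1$ in $y,z,t$ have nonnegative order, then no other branch differs from $\psi_1$ by $O(\eta)$.
\end{lemma}

The hypothesis holds for every branch $a(s,t)+O(\eta)$ in chart (A), and for every branch $c(t)+\eta F(s,t)$ in chart (B).

\subsection{Painlev\'e Analysis along the Rulings}
Let $\nu=0$. A sheet is \emph{flat} if $H_\psi\equiv0$. Consider instead a small sheet that misses $Z$ and on which $H_\psi\neq0$. Since $\det H_\psi=0$, we may assume $\psi_{zz}\ne0$ after interchanging $y$ and $z$. Put $\sigma=\psi_z$. Then $\psi_y=\beta(\sigma,t)$ for some function $\beta$. The $Y$-differential of $\psi-\beta y-\sigma z$ is $-(\beta_\sigma y+z)\,d\sigma$, so this expression equals a function $c(\sigma,t)$. The sheet is therefore swept out by the lines
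\begin{equation}\label{ruling}
x=\beta y+\sigma z+c,\qquad 0=\beta_\sigma y+z+c_\sigma ,
\end{equation}
which we call its \emph{rulings}. Different values of $\sigma$ give different lines. By the identity theorem, the whole of each ruling lies in $\Sigma$, and $\tau_z+\sigma\tau_x=0$ on it.

Suppose that some ruling meets $Z$. In the space of parameters $(\sigma,y,t)$, with $y\in\C$, let $\Lambda$ be an irreducible component of the hypersurface $\tau_x=0$ through the meeting point. No ruling lies in $Z$, so an open piece of $\Lambda$ is a graph $y=y(\sigma,t)$. It defines points $q(\sigma,t)\in\C^3$ of $Z$. We show that $q_\sigma\equiv0$.

Assume the contrary. Differentiating Eq.~\eqref{ruling} along $q$ gives $x_\sigma=\beta y_\sigma+\sigma z_\sigma$. If $q(\cdot,t)$ ran along a straight line with direction $(L_0,L_1,L_2)$, we would have $L_0=\beta L_1+\sigma L_2$, and hence $0=\beta_\sigma L_1+L_2$. All these rulings would coincide with that line, which is impossible. So near a generic point the curve can be written as $x=a(s,t)$, $\eta=0$ in a chart (A), with $(a_{ss},\Gamma_{ss})\not\equiv0$.

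The function $\tau$ is not divisible by $\eta$, because $\Sigma$ has no fixed component. Since the curve lies in $Z$, at least two branches equal $a$ at $\eta=0$. In chart (A), the equation $\det H_\psi=0$ reads
\[
\psi_{\eta\eta}\,(\psi_{ss}-\Gamma_{ss}\psi_\eta)=\psi_{s\eta}^2 .
\]
Suppose that one of these branches is $a+a_1\eta^\epsilon+\cdots$ with $a_1\not\equiv0$ and $0<\epsilon<1$. Then $\psi_{\eta\eta}$ has order $\epsilon-2$ and the right side has order at least $2\epsilon-2$, so the bracket has positive order. This forces first $\Gamma_{ss}=0$ and then $a_{ss}=0$, which was excluded. Thus all these branches are $a+O(\eta)$, contrary to Lemma~\ref{collide}.

Hence $q_\sigma\equiv0$, and $q$ lies on all rulings of the same time. This is an analytic condition that holds on an open piece of $\Lambda$, so it holds on all of $\Lambda$. In other words, a point of $Z$ on one ruling lies on all rulings of the same time.

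If $\beta_{\sigma\sigma}\equiv0$, the rulings at each time are parallel, so they miss $Z$. If $\beta_{\sigma\sigma}\ne0$, consider the point $y=-c_{\sigma\sigma}/\beta_{\sigma\sigma}$ of a ruling, where $\partial z/\partial\sigma=0$ at fixed $y$. This point lies in $Z$. Otherwise $\sigma=-\tau_z/\tau_x$ would be a holomorphic function of $(Y,t)$ on $\Sigma$ near it, and differentiation in $\sigma$ would give $1=0$. So in this case the rulings have a common vertex.

\begin{lemma}\label{rulings}
Let $\nu=0$. Near a generic point, a sheet that is not flat is of one of two kinds.
\begin{itemize}
\item Cylindrical: $m(t)\cdot\nabla\psi=h(t)$ with $m\neq0$.
\item Conical: $\psi=c(t)+\eta F(s,t)$ in a chart (B), with $F_{ss}\not\equiv0$.
\end{itemize}
The ruling through a point outside $Z$ at which $H_\psi\neq0$ misses $Z$ in the first case. It meets $Z$ at most at the vertex $(c,Y_0)$ in the second.
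\end{lemma}

\section{Meromorphic Solutions using the Nevanlinna approach}
We now pass from the poles to the solution itself. In Section~4.1, $\nu$ is arbitrary.

\subsection{Recovery of a Solution from its Poles}
Let $B\subset\C^2\times D$ be a ball over which $u$ has no fixed poles. Consider a finite sum
\begin{equation}\label{w}
w=w_*+\sum_Jw_J\,\partial^Ju,
\end{equation}
where $w_*$ and $w_J$ are polynomials in $x$ with coefficients holomorphic on $B$. Suppose that $w$ is holomorphic on $\C\times B$, vanishes on $\Sigma$, and is not identically zero. We show that $u$ is rational in $x$. The argument uses a form of the lemma on the logarithmic derivative (compare~\cite{hayman,vitter}) that is uniform along segments, and we prove this form as well.

We may assume $u\not\equiv0$. The functions $g=\tau^2$ and $f=ug$ are holomorphic on $\C\times B$. Write $b=(y,z,t)$. After a translation and a rescaling of $b$, the ball $|b|\le1$ lies in $B$, we have $w(0)\ne0$, and $fg\ne0$ for $|x|\le r_0$, $|b|\le1$, with some $r_0>0$. This changes only the constant coefficients of the linear terms in Eq.~\eqref{pde}.

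For $R\ge2$ write $u_R(x,b)=u(Rx,b)$, and likewise for other functions. Let $\langle\cdot\rangle_r$ denote the mean over the ball $\mathbb B_r\subset\C^4$ of radius $r$, and put
\[
T(r)=2+\big\langle\log\max(|f_R|,|g_R|)\big\rangle_r-\log\min(|f(0)|,|g(0)|).
\]
By subharmonicity, $T$ is finite, nondecreasing and at least $2$ on $[\frac12,1]$. Fix $\frac12\le r<r'\le1$, and put $\delta=r'-r$ and $Q=RT(r')/\delta\geq8$. The constants $C$ below do not depend on $R,r,r'$.
\smallskip

\noindent\textbf{Step 1: Most segments stay away from the zeros and poles.}
The sub-mean-value inequality gives
\begin{equation}\label{L1}
\big\langle\,|\log|u_R||\,\big\rangle_{r'}\le2T(r'),\qquad \big\langle\log|f_Rg_R|\big\rangle_{r'}-\log|f(0)g(0)|\le2T(r').
\end{equation}
Let $\mathcal N$ be the zero set of $f_Rg_R$. By Jensen's formula, its six-dimensional area in $\mathbb B_{r+\delta/2}$ is at most $C\delta^{-2}T(r')\le CQ^2$. Lelong's theorem~\cite{chirka} states that an analytic hypersurface of $\C^4$ has area at least $\pi^3\varepsilon^6/6$ in a ball of radius $\varepsilon$ centred on it. For $\varepsilon\le\delta/4$, a maximal $\varepsilon$-separated subset therefore gives a cover of $\mathcal N\cap\mathbb B_{r+\delta/4}$ by at most $CQ^2\varepsilon^{-6}$ balls of radius $\varepsilon$. Their centres satisfy $|x|\ge r_0/R$.

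For $p=(x,b)\in\mathbb B_r$, let $I_p$ be the segment from $(0,b)$ to $p$, and put $\rho(p)=\min(\delta/4,\operatorname{dist}(I_p,\mathcal N))$. If $\rho(p)<\varepsilon$, then $I_p$ passes within $2\varepsilon$ of one of the centres. For a given centre, this confines $b$ to a ball of radius $2\varepsilon$ and $\arg x$ to an interval of length $CR\varepsilon$. So the set $\{\rho<\varepsilon\}$ has volume at most $CQ^3\varepsilon$. The same bound is trivial for $\varepsilon>\delta/4$. Integration gives
\begin{equation}\label{rho}
\big\langle\log(1/\rho)\big\rangle_r\le C\log Q .
\end{equation}

\noindent\textbf{Step 2: The equation bounds $u$ on these segments.}
If $\rho=\rho(p)>0$, then $\log|u_R|$ is harmonic in the ball of radius $\rho$ about each point of $I_p$. By Eq.~\eqref{L1} and the interior estimates for harmonic functions, the derivatives of $\log u_R$ of order $j\ge1$ are at most $C_jT(r')\rho^{-8-j}$ on $I_p$. Hence, for each fixed $J$,
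\[
|\partial^Ju|\le(Q/\rho)^C|u|\qquad\text{on the segment from $(0,b)$ to $(Rx,b)$}.
\]
Let $M$ be the maximum of $|u|$ on that segment. Eq.~\eqref{pde} expresses $(u^2)_{xx}$ linearly in derivatives of $u$, so $|(u^2)_{xx}|\le(Q/\rho)^CM$ there. Two integrations from $x=0$ give
\[
M^2\le CR+R^2(Q/\rho)^CM .
\]
Therefore $M\le(Q/\rho)^C$, and also $|w_R(p)|\le(Q/\rho)^C$. With Eq.~\eqref{rho} this yields
\begin{equation}\label{prox}
\big\langle\log^+|u_R|\big\rangle_r+\big\langle\log^+|w_R|\big\rangle_r\le C\log Q .
\end{equation}

\noindent\textbf{Step 3: The function $w$ bounds the number of poles.}
Since $w/\tau$ is holomorphic and nonzero at the origin, $\langle\log|g_R|\rangle_r\le2\langle\log|w_R|\rangle_r+C$. Also $\log\max(|f|,|g|)=\log|g|+\log^+|u|$. So Eq.~\eqref{prox} gives
\[
T(r)\le C\log\frac{R\,T(r')}{r'-r}.
\]
Put $T_j=T(1-2^{-j-1})$. Then $T_j\le C(\log R+j+1)+\frac12T_{j+1}$ for $j\ge0$. Since $T_j\le T(1)<\infty$, iteration gives $T(\frac12)\le C\log R$.
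\smallskip

\noindent\textbf{Step 4: Rationality.}
For fixed $b$, the mean of $\log\max(|f|,|g|)$ over a circle $|x|=\mathrm{const}$ is at least the Nevanlinna characteristic of $u(\cdot,b)$ plus $\log|g(0,b)|$. By Step~3 and Fatou's lemma, for almost every $b$ with $|b|<\frac12$ this characteristic is $O(\log R)$ along a sequence of radii $R\to\infty$. For such $b$ the function $u(\cdot,b)$ is rational~\cite{hayman}.

The degree is bounded on a set of $b$ of positive measure. All sufficiently large Hankel determinants of the Taylor coefficients $\partial_x^ju(0,b)/j!$ vanish on that set, and hence identically. These coefficients are meromorphic on $\C^2\times D$. By Kronecker's criterion, $u$ is rational in $x$ over the field of meromorphic functions on $\C^2\times D$.

\begin{lemma}\label{growth}
If an expression~\eqref{w} is holomorphic on $\C\times B$ and vanishes on $\Sigma$, then $w\equiv0$ or $u$ is rational in $x$.
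\end{lemma}

Now suppose that $u$ is not elementary. Taking $w=1$ shows that there are sheets over every such ball. Shrink $B$ so that a sheet $\phi$ is defined on it. Taking $w=x-\phi$ shows that there is a second sheet over part of $B$.

Let $m(t)$ be a holomorphic vector such that $m\cdot\nabla\psi=m\cdot\nabla\phi$ for all sheets $\psi$ defined within $B$. The operator $E=m\cdot\nabla+(m\cdot\nabla\phi)\partial_x$ annihilates each $x-\psi$. By Eq.~\eqref{exp}, $Eu$ is holomorphic on $\C\times B$, and
\[
w=6(Eu)_x+m\cdot\nabla\Delta\phi
\]
vanishes on $\Sigma$. If $u$ is rational in $x$, then $w$ is a polynomial of degree at most one in $x$ with at least two zeros. So Lemma~\ref{growth} gives $w\equiv0$ in every case. Integrating in $x$ and using Eq.~\eqref{exp} again, we find that for each sheet $\psi$
\begin{equation}\label{transport}
6Eu=m\cdot\nabla\omega_\psi-(x-\psi)\,m\cdot\nabla\Delta\phi .
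\end{equation}

We need two special cases. If $m\cdot\nabla\psi=h(t)$, then $m\cdot\nabla\Delta\phi=0$ and $m\cdot\nabla\omega_\psi=\dot h-\dot m\cdot\nabla\psi$. If all sheets have the gradient $\nabla\phi$, then every constant $m$ is allowed, and the second sheet is $\phi+c(t)$ with $c\not\equiv0$. Comparing Eq.~\eqref{transport} for the two sheets then gives $\nabla\Delta\phi=0$, so that $E(u-\omega_\phi/6)=0$ for all $m$.

\begin{lemma}\label{recover}
Let $u$ be non-elementary, and let $\phi$ be a sheet on a ball $B$ free of fixed poles.
\begin{enumerate}
\item[(a)] If $m(t)\cdot\nabla\psi=h(t)$ for all sheets within $B$, then each of them satisfies
\begin{equation}\label{Eu}
6(m\cdot\nabla u+hu_x)=\dot h-\dot m\cdot\nabla\psi .
\end{equation}
\item[(b)] If $\nabla\psi=\nabla\phi$ for all sheets within $B$, then $\Delta\phi$ depends only on $t$, and $u=V(x-\phi,t)+\omega_\phi/6$.
\end{enumerate}
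\end{lemma}

\subsection{The Pole Surfaces are Parallel Cylinders}
Let $\nu=0$ and let $u$ be non-elementary. We show that on some disc of times there are holomorphic $m(t)\ne0$ and $h(t)$ such that
\begin{equation}\label{cyl}
m\cdot\nabla\psi=h\qquad\text{for every sheet over that disc}.
\end{equation}
We choose one sheet $\psi_1$ and compare it with an arbitrary sheet $\psi_2$ whose times lie among those of $\psi_1$. At a fixed time, $S_j$ denotes the irreducible component of $\tau(\cdot,t)=0$ that contains the graph of $\psi_j$. By Lemma~\ref{rulings} there are three cases.
\smallskip

\noindent\textbf{Case 1: All sheets are flat.}
Both sheets extend to planes. If $\nabla\psi_1\not\equiv\nabla\psi_2$, they agree along a moving line, contrary to Lemma~\ref{collide} in chart (A). So the gradients agree, and Eq.~\eqref{cyl} holds with any constant $m\neq0$. This argument is valid for every $\nu$.
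\smallskip

\noindent\textbf{Case 2: Some sheet is conical.}
We show that this cannot happen. Let $\psi_1=c_1(t)+\eta F_1(s,t)$, with vertex $(c_1,Y_1)$. Expand $\tau$ in homogeneous polynomials of the space variables about the vertex. Each of them vanishes at $(F_1,1,s)$. Hence $F_1$ is algebraic over the field of rational functions of $s$ with coefficients meromorphic in $t$, and each conjugate $F$ of $F_1$ gives a branch $c_1+\eta F$. By Lemma~\ref{collide} there is no other conjugate, so $F_1$ is rational in $s$.

At a generic time, Lemma~\ref{rulings} therefore applies to all but countably many rulings of $S_1$. We call these rulings \emph{admissible}. They meet no other component $S_2$ except at the vertex. Now let $\psi_2$ be a sheet that is not a restriction of the rational function $\psi_1$.

(i) Suppose that $\psi_2$ is flat or cylindrical. By Lemma~\ref{collide} in chart (B), $S_2$ is not a plane through the vertex at a generic time. Fix such a time, place the vertex at the origin, and project $\C^3$ onto $\C^2$ along a direction in which $S_2$ is invariant. The image of $S_2$ is a curve other than a line through $0$. It therefore meets an open set of lines through $0$ at nonzero points. The slope of the projection of a ruling of $S_1$ is a rational function of $s$, and it is not constant because $S_1$ is not a plane. So some admissible ruling meets $S_2$ away from the vertex, which is impossible.

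(ii) Suppose that $\psi_2$ is conical with vertex $(c_2,Y_2)$, and $Y_2\not\equiv Y_1$. Choose affine coordinates $(p,q)$ in the $Y$-plane, holomorphic in $t$, such that $Y_1=(0,0)$ and $Y_2=(0,1)$. With $\ell=c_1+(c_2-c_1)q$ we can write
\[
\psi_j=\ell+p\,G_j(s_j),\qquad s_1=q/p,\quad s_2=(q-1)/p,
\]
where, at a generic time, $G_1$ and $G_2$ are rational and not affine. The pair $(s_1,s_2)$ runs over all pairs of distinct complex numbers. So for generic $s_1$, the equation $G_2(s_2)=G_1(s_1)$ has no root other than $s_2=s_1$. It follows that $G_2$ has degree one and $G_1=G_2$. This function is not affine, so it is finite at infinity. Then $\psi_1$ and $\psi_2$ are holomorphic near a generic point of the moving line $p=0$ and agree on that line. This contradicts Lemma~\ref{collide} in chart (A).

(iii) Suppose that $\psi_2$ is conical and $Y_2\equiv Y_1$. Then $\psi_2-\psi_1=c_2-c_1+\eta(F_2-F_1)$. Lemma~\ref{collide} gives $c_2\not\equiv c_1$. The difference has no zero on an admissible ruling, so $F_2=F_1$.

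Thus all sheets have the gradient $\nabla\psi_1$, and Lemma~\ref{recover}(b) says that $\Delta\psi_1$ depends only on $t$. But $\Delta\psi_1=(1+s^2)\,\partial_s^2F_1/\eta$ with $\partial_s^2F_1\not\equiv0$. This excludes Case~2.
\smallskip

\noindent\textbf{Case 3: Some sheet is cylindrical and none is conical.}
Let $\psi_1$ be cylindrical, with $m\cdot\nabla\psi_1=h$. Suppose that at some time $S_2$ is not invariant in the direction $E_1=(h,m)$. It is invariant in an independent direction $E_2$. In linear coordinates with $E_j=\partial/\partial x_j$, we have $S_2=\{G(x_1,x_3)=0\}$ for an entire function $G$. The rulings of $\psi_1$ are parallel to the $x_1$-axis. Their values of $x_3$ fill an open set, because $S_1$ is not a plane. By Lemma~\ref{rulings} they miss $S_2$, so $G(\cdot,x_3)$ has no zeros for $x_3$ in this open set.

Choose the origin of $x_1$ so that $G(0,\cdot)\not\equiv0$, and let $r(x_3)\le\infty$ be the smallest modulus of a zero of $G(\cdot,x_3)$. The set $\{G\ne0\}$ is pseudoconvex, so $-\log r$ is subharmonic on the connected set where $G(0,x_3)\ne0$~\cite{hormander}. It equals $-\infty$ on an open subset, and hence everywhere. So $G$ has zeros only over a discrete set of values of $x_3$, and $S_2$ is a plane $x_3=\mathrm{const}$. This plane is invariant in the direction $E_1$, a contradiction. Eq.~\eqref{cyl} is proved.

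\subsection{Classification of the Solutions}
By Eqs.~\eqref{cyl} and~\eqref{Eu}, we have $m\cdot\nabla u_x+hu_{xx}=0$ on a disc of times. We first extend this relation to $D$. Bring $u_{xx},u_{xy},u_{xz}$ to a common holomorphic denominator and expand the numerators in powers of $x,y,z$. The coefficients form a matrix with three columns and with entries holomorphic on $D$. Its $3\times3$ minors vanish on a disc, and hence on $D$. So the relation holds on $\C^3\times D$ for some holomorphic $(h,m)\not\equiv0$. Here $m\not\equiv0$, because $u_{xx}\not\equiv0$. The most singular term at a pole gives $m\cdot\nabla\psi=h$ for every sheet, so Eq.~\eqref{Eu} holds for this pair.

Suppose that $m\wedge\dot m\equiv0$. Dividing by a function of $t$, we make $m$ constant and $h$ meromorphic. Eq.~\eqref{Eu} then says that $u$ is invariant under the generator~\eqref{gen}. Away from the poles of $h$, the solution belongs to family~\eqref{I} or~\eqref{II}.

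Suppose that $m\wedge\dot m\not\equiv0$. Then $m\cdot m\not\equiv0$, since $\C^2$ has only two null directions. The equation $m\cdot\nabla\psi=h$ and Eq.~\eqref{Eu} determine $\nabla\psi$ from $u$. So all sheets have the same gradient $\nabla\phi$, and this gradient is meromorphic on $\C^2\times D$. By Lemma~\ref{recover}(b), $\Delta\phi=\kappa(t)$ and $u=V(x-\phi,t)+\omega_\phi/6$. Since $H_\phi m=0$, we have $H_\phi=\kappa\,nn^{\mathsf T}$, where $n$ is a unit vector orthogonal to $m$. After a function of $t$ is absorbed in $V$, the function $\phi$ has the form~\eqref{parab}. Its coefficients as a polynomial in $Y$ are meromorphic on $D$, so the formula for $u$ continues to $\C^3\times D$. Away from the poles of these coefficients and the zeros of $m\cdot m$, the solution belongs to family~\eqref{III}.

Together with the description of the elementary solutions, this proves the main result.

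\begin{theorem}\label{main}
Let $u$ be a solution of the (1+3)-dimensional KS equation~\eqref{pde} with $\nu=0$ that is meromorphic on $\C^3\times D$. After a constant complex orthogonal transformation of $(y,z)$, every time outside a discrete subset of $D$ has a neighbourhood $D'$ such that $u$ has one of the forms \eqref{I}, \eqref{II}, \eqref{III}, \eqref{IVa}, \eqref{IVb} on $\C^3\times D'$. The functions of $t$ in \eqref{I}--\eqref{III} are holomorphic on $D'$, and $V,W,a,b,c,\psi$ are meromorphic. Conversely, each of these formulas gives a solution.
\end{theorem}

\subsection{Bounded Real Solutions}
Let Eq.~\eqref{ks} have real coefficients and $\chi=0$, and let $D$ meet the real axis. Suppose that $u$ is real, free of poles and bounded for real values of the original variables. We apply Theorem~\ref{main} near a real time.

In the form~\eqref{IVa}, boundedness gives $u_x=0$. In the form~\eqref{IVb} it gives $a=\Delta\psi=0$. In the variables $\zeta_\pm=y\pm iz$ we then have $\psi_{+-}=0$ and $\psi_{++}\psi_{--}=0$. After a reflection, $\psi_-$ depends only on $t$, so $u$ belongs to family~\eqref{II}.

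In families \eqref{I}--\eqref{III}, put $E=m\cdot\nabla+h\partial_x$, where $m=(-n_2,n_1)$ and $h=m\cdot k$ in family~\eqref{III}. Then $6Eu=\dot h-\dot m\cdot\nabla\phi$ is a polynomial in the space variables. Integrate it at a real time against $R^{-3}\varphi(\cdot/R)$, where $\varphi$ is any test function on $\R^3$. Since $u$ is bounded, integration by parts shows that the integral tends to zero as $R\to\infty$. So the polynomial vanishes.

In family~\eqref{III} this gives $\kappa\,\dot m\cdot n\equiv0$. Hence $\kappa\equiv0$ or $n$ is constant, and $u$ belongs to family~\eqref{I}. In families~\eqref{I} and~\eqref{II} it gives $\dot h\equiv0$, so $Eu=0$ with $E$ constant. Since $u$ is real, the real and imaginary parts of $E$ in the original variables also annihilate $u$.

\begin{corollary}\label{bounded}
Every real bounded solution of Eq.~\eqref{ks} with $\chi=0$ that is analytic on $\R^3\times(D\cap\R)$ and extends meromorphically to $\C^3\times D$ is constant along a fixed direction of $\R^3$. In particular, no nonzero solution of this kind tends to zero at spatial infinity.
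\end{corollary}

\subsection{The Viscous (1+2)-Dimensional Equation}
Let $\nu\ne0$ and $u_z=0$. By Lemma~\ref{laurent}, every sheet satisfies $\psi_{yy}=0$ and is flat. If $u$ is not elementary, Case~1 of Section~4.2 and Lemma~\ref{recover}(a) with $m=(1,0)$ give $6(u_y+hu_x)=\dot h$. The function $h=-u_{xy}/u_{xx}$ is meromorphic on $D$, and we use Eq.~\eqref{shifted} with $\phi=hy$.

If $u$ is elementary and has a pole in $x$, then $v_5=0$, and Eq.~\eqref{res6} gives $v_4=-\nu^4/12$. The coefficient of $x^2$ in Eq.~\eqref{pde} requires $\Delta v_4+36v_4^2=0$, so there is no such solution. We obtain the following.

\begin{theorem}\label{viscous}
Let $\nu\neq0$, and let $u(x,y,t)$ be a solution of Eq.~\eqref{pde} that is meromorphic on $\C^2\times D$. Then $u$ is a polynomial of degree at most two in $x$, or
\[
u=W(x-h(t)y,\,t)+\tfrac16(\dot hy-h^2),\qquad \mathcal K[W]=0,
\]
where $h$ is meromorphic on $D$ and $W$ is meromorphic away from the poles of $h$.
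\end{theorem}

\section{Conclusion}
We have classified the meromorphic solutions of the inviscid (1+3)-dimensional KS equation. The Painlev\'e test shows that the pole surfaces are developable. The analysis of collisions shows that, for a non-elementary solution, they are parallel cylinders. The growth estimate then carries this structure over to the solution.

Apart from the elementary family, every meromorphic solution comes from the (1+2)-dimensional equation studied in~\cite{nuruzzaman,phs} or from KdV. This covers every solution $u=2\partial_x^2\log\tau$ in which $\tau$ is a polynomial, a sum of exponentials with polynomial coefficients, or a theta function. By Corollary~\ref{bounded}, no such formula describes a smooth real wave localized in all three directions. With viscosity, Theorem~\ref{viscous} excludes meromorphic lumps and meromorphic oblique interactions of line waves already in (1+2) dimensions.

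The elementary family has been described by differential equations for its coefficients, which we have not solved in general. The viscous equation in (1+3) dimensions also remains open. Its pole surfaces are graphs of harmonic functions, to which the argument along rulings does not apply.

\end{document}
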